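\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,float}

\newcommand{\MP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\MN}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\fan}[1]{\langle #1\rangle}
\newcommand{\blk}[5][gray!25]{\fill[#1] (#2,#3) rectangle (#4,#5);\draw (#2,#3) grid (#4,#5);}
\DeclareMathOperator{\height}{height}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Existence of quadratic Gr\"obner bases for polyomino ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inner $2$-minors of every polyomino with at most one hole form a Gr\"obner basis with respect to a suitable monomial order, and that this fails with two holes. For thin polyominoes with any number of holes, we give a necessary and sufficient condition for the existence of such an order, which can be tested in polynomial time. As an application, we describe a prime polyomino that has no quadratic Gr\"obner basis.
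\end{abstract}

\maketitle

\section*{Introduction}

Polyomino ideals, introduced by Qureshi in \cite{Qu}, are generated by the $2$-minors of a generic matrix that correspond to the rectangles inside a polyomino. A main tool for proving that such an ideal is prime, radical, Koszul or Cohen--Macaulay is a monomial order for which these minors are a Gr\"obner basis; see the survey \cite{NQ}. It is therefore a basic problem to decide when such an order exists.

The known answers are of two kinds. In the first, the order is fixed. Qureshi \cite{Qu} treats two lexicographic orders. Mascia, Rinaldo and Romeo \cite{MRR} treat eight graded reverse lexicographic orders, and deduce that a thin polyomino with a quadratic Gr\"obner basis for one of them is prime; see also the recent work of Wang and Guo \cite{WG}. In the second, the shape is fixed. Quadratic Gr\"obner bases exist for polyominoes without holes \cite{HQS,QSS}, for a rectangle with a convex polyomino removed \cite{HQ}, and for closed paths \cite{CNU}. In \cite{CNU}, Cisto, Navarra and Utano ask whether the same holds for weakly closed paths, whose ideals were shown to have squarefree initial ideals by Koley, Kotal and Veer \cite{KKV}. All these shapes have at most one hole.

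In this work, we consider all monomial orders at once. In Section \ref{sec:pre}, we record an order as a choice of signs on the inner intervals and we introduce the \emph{necks} of a polyomino. In Section \ref{sec:holes}, we construct a quadratic Gr\"obner basis from any compatible orientation of the necks (see Proposition \ref{prop:bands}). A topological argument then shows that \emph{every polyomino with at most one hole has a quadratic Gr\"obner basis} (see Theorem \ref{theo:onehole}). No assumption is made on the hole, on the thickness or on primality. This contains the results on fixed shapes listed above and answers the question of \cite{CNU}. In Section \ref{sec:thin}, we solve the problem for thin polyominoes with any number of holes: a quadratic Gr\"obner basis exists if and only if there is no \emph{twisted walk} (see Theorem \ref{theo:thin}). As applications, we show that the bound of one hole is sharp (see Corollary \ref{cor:twoholes}) and that a prime polyomino need not have a quadratic Gr\"obner basis (see Theorem \ref{theo:prime}).

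We do not obtain a characterization for all polyominoes. Twisted walks are an obstruction in general, but we do not know whether they are the only one for polyominoes that are not thin and have at least two holes.

\section{Preliminaries and necks}\label{sec:pre}

Let $a=(i,j)$ and $b=(k,\ell)$ be points of $\ZZ^2$ with $i<k$ and $j<\ell$. The \emph{interval} $[a,b]$ is the rectangle with \emph{diagonal corners} $a,b$ and \emph{anti-diagonal corners} $c=(i,\ell)$, $d=(k,j)$. The \emph{cell} $(i,j)$ is the interval $[(i,j),(i+1,j+1)]$, and we identify an interval with the set of its cells. Two cells are \emph{neighbours} if they share an edge. A \emph{polyomino} $\MP$ is a finite set of cells that is connected under this relation. Its \emph{holes} are the finite connected components of the set of cells not in $\MP$.

An interval is \emph{inner} if all its cells are in $\MP$. Let $V(\MP)$ be the set of corners of the cells of $\MP$, let $\KK$ be a field and let $S=\KK[x_v\mid v\in V(\MP)]$. The \emph{inner $2$-minor} of an inner interval $I=[a,b]$ is $f_I=x_ax_b-x_cx_d$. We write $\MM$ for the set of inner $2$-minors, $I_\MP$ for the ideal they generate, and $\KK[\MP]=S/I_\MP$. The elements of $\MM$ span $(I_\MP)_2$, and no two of them have a monomial in common. Hence $I_\MP$ has a quadratic Gr\"obner basis with respect to an order if and only if $\MM$ is a Gr\"obner basis for that order. In this case the initial ideal is squarefree.

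A \emph{marking} $\sigma$ assigns a sign to each inner interval. The marking of a monomial order has $\sigma(I)=+$ if the initial term of $f_I$ is $x_ax_b$, and $\sigma(I)=-$ otherwise. A \emph{weight} is a function $\omega\colon\MP\to\mathbb R$ such that $\omega(I)=\sum_{C\in I}\omega(C)$ is nonzero for every inner interval $I$.

\begin{lemma}\label{lem:weights}
The markings of monomial orders are exactly the maps $I\mapsto\operatorname{sign}\omega(I)$, where $\omega$ is a weight.
\end{lemma}

\begin{proof}
For $I=[a,b]$, set $\mathbf c_I=\mathbf e_a+\mathbf e_b-\mathbf e_c-\mathbf e_d\in\ZZ^{V(\MP)}$, so that $\mathbf c_I=\sum_{C\in I}\mathbf c_C$. List the cells $(i,j)$ of $\MP$ by increasing $i+j$. The upper right corner of a cell is not a corner of an earlier cell, so the vectors $\mathbf c_C$ are part of a basis of $\ZZ^{V(\MP)}$. Thus every weight has the form $\omega(C)=\mathbf w\cdot\mathbf c_C$ for a real vector $\mathbf w$. We may take $\mathbf w$ positive by adding a constant, and refine it to a monomial order. Conversely, on finitely many binomials any monomial order is represented by a vector $\mathbf w$.
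\end{proof}

The proof also shows that the lattice $\Lambda$ spanned by the $\mathbf c_C$ is saturated of rank $|\MP|$.

\begin{definition}
A \emph{grid} is an interval cut into four \emph{blocks} by a horizontal and a vertical line.
\begin{enumerate}
\item If exactly two blocks $I,J$ are inner and they are opposite, we call $(I,J)$ a \emph{bow-tie}. It is \emph{diagonal} if the common vertex is a diagonal corner of $I$ and $J$, and \emph{anti-diagonal} otherwise.
\item If exactly three blocks are inner, we call them a \emph{hook} $(I,Q,J)$. Here $Q$ is opposite to the fourth block, $I$ is beside $Q$, and $J$ is above or below $Q$.
\end{enumerate}
A marking is \emph{admissible} if no diagonal bow-tie has both signs $+$ and no anti-diagonal bow-tie has both signs $-$.
\end{definition}

The conditions in \cite[Theorem 4.1]{Qu} and \cite[Proposition 2.1]{MRR} say that bow-ties of one of the two kinds are absent. The next proposition adapts their analysis of $S$-polynomials to an arbitrary order.

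\begin{proposition}\label{prop:criterion}
Let $\sigma$ be the marking of a monomial order. If $\MM$ is a Gr\"obner basis, then $\sigma$ is admissible. Conversely, $\MM$ is a Gr\"obner basis if $\sigma$ is admissible and satisfies the following conditions.
\begin{enumerate}
\item[(H)] For every hook $(I,Q,J)$, we have $\sigma(I)=\sigma(I\cup Q)$ or $\sigma(J)=\sigma(J\cup Q)$.
\item[(S)] In every grid with four inner blocks, the two lower blocks have the same sign, and so do the two upper blocks.
\end{enumerate}
\end{proposition}

\begin{proof}
The nine vertices of a grid form a $3\times3$ matrix, and a reduction by $\MM$ takes a term of its determinant to another such term. Call a monomial \emph{reduced} if no initial term of an element of $\MM$ divides it.

Let $(I,J)$ be a bow-tie with common vertex $v$ that violates admissibility. Then $x_v$ divides the initial terms of both $f_I$ and $f_J$. The two terms of their $S$-polynomial are reduced, because $I$ and $J$ are the only inner unions of blocks. So $\MM$ is not a Gr\"obner basis.

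For the converse, consider two minors with initial terms $x_vx_p$ and $x_vx_q$. If $p$ and $q$ lie on a horizontal or vertical line, both are minors of a $2\times 3$ matrix whose three minors are inner. These three form a Gr\"obner basis for every order. Otherwise $v,p,q$ determine a grid. The two intervals either cover at least three of its blocks or are opposite blocks. By admissibility they do not form a bow-tie, so three or four blocks are inner. It suffices to show that only one reduced monomial can be reached from $x_vx_px_q$.

Suppose that the inner blocks form a hook $(I,Q,J)$. Up to a reflection, the upper left block is not inner. Write $x_{ij}$ for the variable in column $i$ and row $j$ of the grid, counted from the lower left with $0\le i,j\le2$. The relevant monomials are
\[
m_0=x_{00}x_{11}x_{22},\quad m_1=x_{01}x_{10}x_{22},\quad m_2=x_{00}x_{12}x_{21},\quad m_3=x_{01}x_{12}x_{20}.
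\]
We have $m_0>m_1$, $m_0>m_2$, $m_1>m_3$ and $m_2>m_3$ exactly when $I$, $J$, $J\cup Q$ and $I\cup Q$, respectively, have sign $+$. Two of the $m_i$ are reduced only if $\sigma(I)=\sigma(J)\ne\sigma(I\cup Q)=\sigma(J\cup Q)$, and (H) excludes this.

Suppose that all four blocks are inner. Let $\pi(j)$ be the column used in row $j$ by a reduced term. By (S), the sign of the lower blocks decides whether $\pi(0)<\pi(1)$, and the sign of the upper blocks decides whether $\pi(1)<\pi(2)$. These two comparisons leave either one permutation, or two that differ by exchanging $\pi(0)$ and $\pi(2)$. In the second case the two terms differ by a multiple of an inner minor, so only one is reduced.
\end{proof}

\begin{definition}
A \emph{neck} of $\MP$ is an interval of width and height at least $2$ in which two opposite corner cells are not in $\MP$ and all other cells are in $\MP$ (see Figure \ref{fig:necks}). The other two corner cells are its \emph{ends}. The \emph{sign} of the neck is $-$ if its ends are the lower left and upper right cells, and $+$ otherwise.
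\end{definition}

\begin{figure}[H]
\begin{tikzpicture}[scale=0.55]
\blk{0}{0}{3}{2}\blk{1}{1}{4}{3}
\blk[gray!70]{0}{0}{1}{1}\blk[gray!70]{3}{2}{4}{3}
\begin{scope}[xshift=6cm]
\blk[gray!70]{0}{0}{1}{1}\blk[gray!70]{1}{1}{2}{2}
\node at (.5,.5){$A$};\node at (1.5,1.5){$D$};
\end{scope}
\begin{scope}[xshift=10cm]
\blk{1}{0}{2}{2}\blk[gray!70]{0}{0}{1}{1}\blk[gray!70]{2}{1}{3}{2}
\node at (.5,.5){$A$};\node at (1.5,.5){$B$};
\node at (1.5,1.5){$C$};\node at (2.5,1.5){$D$};
\end{scope}
\end{tikzpicture}
\caption{Three necks of sign $-$, with their ends in dark grey.}\label{fig:necks}
\end{figure}

\begin{lemma}\label{lem:neck}
For every diagonal (respectively, anti-diagonal) bow-tie $(I,J)$, there is a neck of sign $-$ (respectively, $+$) with one end in $I$ and the other in $J$.
\end{lemma}

\begin{proof}
By symmetry, let $I$ and $J$ be the lower left and upper right blocks, with common vertex the origin. In the upper left block choose a cell $(i,j)\notin\MP$ with $j-i$ minimal. In the lower right block choose a cell $(k,\ell)\notin\MP$ with $k-\ell$ minimal. By minimality, all other cells in columns $i,\dots,k$ and rows $\ell,\dots,j$ are in $\MP$. This is a neck with ends $(i,\ell)\in I$ and $(k,j)\in J$.
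\end{proof}

\section{Quadratic Gr\"obner bases and holes}\label{sec:holes}

\begin{definition}
An \emph{orientation} of $\MP$ selects one end of each neck and gives it the sign of that neck. It is \emph{compatible} if no inner interval contains selected ends of two necks of opposite signs.
\end{definition}

\begin{proposition}\label{prop:bands}
If $\MP$ has a compatible orientation, then $\MM$ is a Gr\"obner basis of $I_\MP$ with respect to some monomial order.
\end{proposition}

\begin{proof}
Extend an inner interval $I$ to the left and to the right as far as it stays inner. We call the result the \emph{band} $\widehat I$ of $I$. We construct a marking $\sigma$ with $\sigma(I)=\sigma(\widehat I)$ for all $I$ such that:
\begin{enumerate}
\item[(a)] a band that contains a selected end has the sign of that end;
\item[(b)] if a horizontal line cuts $I$ into $I'$ and $I''$, then $\sigma(I)\in\{\sigma(I'),\sigma(I'')\}$.
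\end{enumerate}
Cutting $\widehat I$ along the same line gives two parts with bands $\widehat{I'}$ and $\widehat{I''}$. Hence it is enough to check (b) for bands.

We proceed by induction on the height of a band $K$. If $K$ contains a selected end, then (a) determines $\sigma(K)$, without ambiguity by compatibility. For every cut, one of the two parts contains that end, so (b) holds.

Suppose that $K$ contains no selected end. We can choose $\sigma(K)$ satisfying (b) unless one cut gives two parts of sign $+$ and another gives two parts of sign $-$. Two such cuts would divide $K$ into consecutive strips $K_1,K_2,K_3$ with
\[
\sigma(K_1)=\sigma(K_2\cup K_3)=s,\qquad \sigma(K_1\cup K_2)=\sigma(K_3)=-s .
\]
By induction, (b) holds for $K_1\cup K_2$ and for $K_2\cup K_3$. The first gives $\sigma(K_2)=-s$ and the second gives $\sigma(K_2)=s$, a contradiction. This completes the construction of $\sigma$.

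We now realize $\sigma$ by a weight, one column at a time. Consider a maximal inner interval of width $1$, lying between heights $y_0$ and $y_1$. For integers $y_0\le y<y'\le y_1$, write $y\prec y'$ if its part between heights $y$ and $y'$ has sign $+$, and $y'\prec y$ otherwise. By (b), this tournament has no directed triangle, so it is a total order. Choose a real function $g$ that is strictly increasing for $\prec$, and give the cell between heights $y$ and $y+1$ the value $\omega=g(y+1)-g(y)$. Then $\omega(I)$ has sign $\sigma(I)$ whenever $I$ has width $1$. An arbitrary inner interval is a disjoint union of such intervals, all with the same band, so the same holds for it. By Lemma \ref{lem:weights}, $\sigma$ is the marking of a monomial order.

Conditions (H) and (S) hold because $\sigma(I)$ depends only on $\widehat I$. By Lemma \ref{lem:neck} and (a), one interval of each diagonal bow-tie has sign $-$, and one interval of each anti-diagonal bow-tie has sign $+$. Thus $\sigma$ is admissible, and Proposition \ref{prop:criterion} applies.
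\end{proof}

To find compatible orientations, we represent necks by arcs. Let $X\subset\mathbb R^2$ be the set of points at distance at most $1/4$, in the maximum norm, from the union of the cells of $\MP$. It is a compact connected surface, and the bounded components of its complement correspond to the holes of $\MP$.

Given a neck, let $p$ and $q$ be the vertices of its two missing cells that lie in the interior of the neck; possibly $p=q$. Consider the polygonal line from the centre of the first missing cell, through $p$ and $q$, to the centre of the second. Its intersection $\gamma$ with $X$ is an arc that meets the boundary of $X$ exactly in its endpoints. We call it the \emph{cut} of the neck. Inside the neck, the two ends lie on opposite sides of $\gamma$.

\begin{lemma}\label{lem:cuts}
Let $M$ and $M'$ be ends of two necks $\MN$ and $\MN'$ of opposite signs, with cuts $\gamma$ and $\gamma'$. Suppose that an inner interval $K$ contains $M$ and $M'$. Then $\gamma\cap\gamma'=\emptyset$, and some component of $X\setminus(\gamma\cup\gamma')$ borders $\gamma$ on the side of $M$ and $\gamma'$ on the side of $M'$.
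\end{lemma}

\begin{proof}
Up to a symmetry, $M=(i,\ell)$ is the lower left cell of $\MN$, whose missing cells are $(i,j)$ and $(k,\ell)$. Likewise, $M'=(i',j')$ is the upper left cell of $\MN'$, whose missing cells are $(i',\ell')$ and $(k',j')$.

We claim that $\ell\ge j'$. Suppose that $\ell<j'$. None of the four missing cells is in $K$, so $j>j'$, $\ell'<\ell$ and $k,k'>\max\{i,i'\}$. If $k'\le k$, then $(k',j')$ lies in $\MN$ and is not one of its corner cells. If $k\le k'$, then $(k,\ell)$ lies in $\MN'$ and is not one of its corner cells. Both are impossible, and the claim follows.

Outside the missing cells, $\gamma$ lies in the half-plane $y\ge\ell+1$ and $\gamma'$ lies in the half-plane $y\le j'$. Inside a missing cell, each cut stays within distance $1/4$ of the vertex it comes from. Hence the cuts are disjoint. The segment joining the centres of $M$ and $M'$ lies in the interior of $K$ and in the strip $j'<y<\ell+1$, so it avoids both cuts. Finally, the centre of $M$ can be joined to $\gamma$ inside $\MN$ without meeting $\gamma'$, and similarly for $M'$. The component containing the segment is the required one.
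\end{proof}

We are ready for the main theorem of this section.

\begin{theorem}\label{theo:onehole}
Let $\MP$ be a polyomino with at most one hole. Then $\MM$ is a Gr\"obner basis of $I_\MP$ with respect to some monomial order.
\end{theorem}

\begin{proof}
If $\MP$ has no hole, remove from the interior of $X$ a small open disc that is disjoint from the cells and from the cuts. This does not affect Lemma \ref{lem:cuts}, so we may assume that $X$ is an annulus. A cut $\gamma$ either joins the two boundary circles or cuts off a disc $\Delta_\gamma$ from $X$. In the first case, select the end on the counterclockwise side of $\gamma$. In the second case, select the end on the side of $\Delta_\gamma$.

Suppose that this orientation is not compatible. Lemma \ref{lem:cuts} gives disjoint cuts $\gamma,\gamma'$ and a component $\Omega$ of their complement that borders both of them on the selected side.

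If both cuts join the two circles, they divide $X$ into two sectors. Each sector lies on the counterclockwise side of one cut and on the clockwise side of the other, so neither can be $\Omega$. Hence we may assume that $\gamma$ cuts off a disc, and then $\Omega\subseteq\Delta_\gamma$. Since $\Omega$ borders $\gamma'$, the arc $\gamma'$ lies in $\Delta_\gamma$. It therefore cuts off a disc $\Delta_{\gamma'}\subset\Delta_\gamma$ disjoint from $\gamma$. But $\Omega\subseteq\Delta_{\gamma'}$ and $\Omega$ borders $\gamma$, a contradiction. The assertion follows from Proposition \ref{prop:bands}.
\end{proof}

In particular, for every polyomino with at most one hole, $I_\MP$ is radical and $\KK[\MP]$ is Koszul.

\section{Thin polyominoes}\label{sec:thin}

As in \cite{MRR}, a polyomino is \emph{thin} if it contains no $2\times2$ square. We will often use this without comment: if three cells around a vertex are in $\MP$, then the fourth is not. In a thin polyomino, every inner interval has height $1$ (it is \emph{horizontal}) or width $1$ (it is \emph{vertical}). Condition (S) is vacuous, and the block $Q$ of a hook is a single cell.

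Compatible orientations are not flexible enough to give a characterization. The right condition is the following one, which makes sense for any polyomino.

\begin{definition}
An \emph{alternating walk} is a sequence $I_1,\dots,I_{2n},I_{2n+1}=I_1$ of inner intervals such that $(I_k,I_{k+1})$ is a diagonal bow-tie for odd $k$ and an anti-diagonal bow-tie for even $k$. It is \emph{twisted} if some interval occurs in both an odd and an even position.
\end{definition}

\begin{proposition}\label{prop:twisted}
A polyomino has an admissible marking if and only if it has no twisted walk. This can be decided in time polynomial in $|\MP|$.
\end{proposition}

\begin{proof}
Admissibility is a system of clauses with two literals each. A diagonal bow-tie $(I,J)$ gives the implications $(I,+)\to(J,-)$ and $(J,+)\to(I,-)$. An anti-diagonal one gives $(I,-)\to(J,+)$ and $(J,-)\to(I,+)$. By \cite{APT}, the system is unsatisfiable exactly when a closed directed walk of implications passes through both $(I,+)$ and $(I,-)$ for some $I$, and this can be tested in linear time in the size of the system. Such directed walks are the twisted walks. The number of inner intervals is at most $|\MP|^2$.
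\end{proof}

From now on $\MP$ is thin. Its necks are the \emph{pinches} $(A,D)$ and the \emph{skew tetrominoes} $(A,B,C,D)$ of Figure \ref{fig:necks}, up to symmetry. We call $B$ and $C$ the \emph{middle cells}. We denote by $\fan A$, $\fan{A,B}$ and $\fan{A\setminus B}$ the sets of inner intervals that contain $A$, that contain both $A$ and $B$, and that contain $A$ but not $B$, respectively.

Each of the sets $\fan A$ (for a pinch) and $\fan{A\setminus B}$, $\fan{A,B}$ (for a skew tetromino) is a \emph{fan}: it consists of all inner intervals that contain the end $A$ and have a fixed vertex $v$ as a corner. The vertex $v$ is the common vertex of $A$ and $D$, of $A$ and $C$, and of $B$ and $D$, respectively. It is a diagonal corner of these intervals exactly when the neck has sign $-$.

By Lemma \ref{lem:neck}, every bow-tie has one interval through each end of a neck. Inspecting the two kinds of neck, we find that the bow-ties are exactly the pairs in
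\[
\fan A\times\fan D\quad\text{for a pinch},
\]
\[
\fan{A\setminus B}\times\fan{D,C}\ \text{ and }\ \fan{A,B}\times\fan{D\setminus C}\quad\text{for a skew tetromino}.
\]
Hence a marking is admissible if and only if, for each neck of sign $\varepsilon$, it is constantly equal to $\varepsilon$ on one of the following sets:
\begin{itemize}
\item $\fan A$ or $\fan D$ (\emph{pure type}, with \emph{chosen end} $A$ or $D$);
\item $\fan{A\setminus B}\cup\fan{D\setminus C}$ (\emph{type I}, for skew tetrominoes only);
\item $\fan{A,B}\cup\fan{D,C}$ (\emph{type II}, for skew tetrominoes only).
\end{itemize}

\begin{definition}
A \emph{plan} chooses one of these sets for each neck and \emph{prescribes} the sign of the neck on it, in such a way that no interval is prescribed both signs. Necks of type I or II are \emph{mixed}. A plan is \emph{minimal} if it has the least possible number of mixed necks.
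\end{definition}

For a mixed neck of sign $\varepsilon$, set $\eta=-\varepsilon$ in type I and $\eta=\varepsilon$ in type II. Its \emph{spine} is the maximal inner interval containing its middle cells.

\begin{lemma}\label{lem:spine}
In a minimal plan, let $\beta$ be the spine of a mixed neck.
\begin{enumerate}
\item Every cell of $\beta$ has exactly one neighbour in $\MP\setminus\beta$. Every inner interval that meets $\beta$ and is not contained in $\beta$ is prescribed the sign $\eta$.
\item No inner interval that meets $\beta$ is prescribed the sign $-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\beta$ is vertical. Let $Y_0,\dots,Y_k$ be a maximal sequence of consecutive cells of $\beta$, listed upwards and containing the given middle cells, such that each pair $Y_{i-1},Y_i$ is the middle of a mixed neck $\MN_i$. Each $Y_i$ has exactly one horizontal neighbour $T_i$ in $\MP$. These lie on alternate sides, and $\MN_i=(T_{i-1},Y_{i-1},Y_i,T_i)$.

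For $0<i<k$, the necks $\MN_i$ and $\MN_{i+1}$ have opposite signs, and each prescribes its sign on one of $\fan{T_i\setminus Y_i}$ and $\fan{T_i,Y_i}$. So they have different types and the same value of $\eta$, and $\eta$ is prescribed on $\fan{T_i,Y_i}$.

We now study the top of $\beta$. Write $T=T_k$ and $Y=Y_k$. A reflection in a vertical line reverses all signs, so we may assume that $T$ is to the right of $Y$. Then $\MN_k$ has sign $-$, and the cells below $T$ and to the left of $Y$ are not in $\MP$. Let $E$ be the cell above $Y$, and let $Z$ be the cell to the left of $E$. By minimality, $\MN_k$ cannot be given the pure type with chosen end $T$. Thus another neck $\MN'$ prescribes $+$ on some $I\in\fan T$. We claim that one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is the top cell of $\beta$, and $\MN_k$ has type II, so $\eta=-$.
\item[(b)] $Y$ is the top cell of $\beta$, and $\eta=+$ is prescribed on $\fan Y$.
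\item[(c)] $E$ is the top cell of $\beta$, $Z\in\MP$, and $\eta=+$ is prescribed on $\fan{T,Y}$ and on $\fan Z$.
\end{enumerate}

If $I$ has height at least $2$, then the cell above $T$ is in $\MP$, so $E\notin\MP$. Moreover $I\in\fan{T\setminus Y}$, so $\MN_k$ has type II. This is (a).

Otherwise $I$ is horizontal. It lies in a fan of $\MN'$, determined by an end $M$ and an anti-diagonal corner $v$ of $I$. Suppose that $v$ is the lower right corner. Adding $Y$ to $I$, or removing it, gives an interval $I'$ with the same corner $v$. The neck $\MN_k$ prescribes $-$ on one of $I$ and $I'$, necessarily on $I'$. So $I'$ is not in the fan, and $M=Y$. Then $\MN'$ is a skew tetromino that starts with $Y$, $T$ and the cell below $T$, which is impossible. Hence $v$ is the upper left corner of $T$ or of $Y$.

Observe that if $(T,Y,E,Z)$ is a neck, then it has the pure type with chosen end $Z$. Indeed, it is not mixed by the maximality of our sequence, and it cannot prescribe $+$ on all of $\fan T$. In particular it is not $\MN'$.

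If $v$ were the upper left corner of $T$, then $E\in\MP$ and the cell above $T$ would not be in $\MP$. This forces $M=T$ and $\MN'=(T,Y,E,Z)$, which we have excluded. So $v$ is the upper left corner of $Y$, and $Z\in\MP$. For the same reason $M\ne T$, so $M=Y$. The fan then contains $\fan{T,Y}$, so $\MN_k$ has type I and $\eta=+$. If $E\notin\MP$, then $\MN'$ is the pinch $(Y,Z)$, and (b) holds. If $E\in\MP$, then $\MN'$ consists of $Y,E,Z$ and the cell above $Z$. So $E$ is the top cell of $\beta$, and (c) follows from the observation. The claim is proved.

Applying the claim at both ends of $\beta$ gives (1). Let $U$ be the top cell of $\beta$. Put $s(U)=-$ if its horizontal neighbour is on the right, and $s(U)=+$ otherwise. The claim also gives
\begin{equation}\label{eq:top}
s(U)=\eta,\quad\text{or $\eta$ is prescribed on $\fan U$.}
\end{equation}

For (2), suppose that a neck prescribes $-\eta$ on an interval meeting $\beta$. By (1), this interval is contained in $\beta$. So it lies in a fan determined by an end $M\in\beta$, and by (1) again this fan contains no horizontal interval with two cells. Hence the neck is a skew tetromino $(M,B,C,D)$, and the fan is either $\fan{M\setminus B}$ with $B\notin\beta$, or $\fan{M,B}$ with $B\in\beta$. Up to a half-turn, $D$ is higher than $M$. Then $M=U$ in the first case and $B=U$ in the second. In both cases the neck has sign $s(U)$, and the fan contains the interval formed by the two top cells of $\beta$. So $s(U)=-\eta$ and a member of $\fan U$ is prescribed $-\eta$, contradicting \eqref{eq:top}.
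\end{proof}

\begin{theorem}\label{theo:thin}
For a thin polyomino $\MP$, the following are equivalent:
\begin{enumerate}
\item $I_\MP$ has a quadratic Gr\"obner basis with respect to some monomial order;
\item $\MP$ has an admissible marking;
\item $\MP$ has no twisted walk.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:criterion} and \ref{prop:twisted}, it remains to prove $(2)\Rightarrow(1)$. By (2) there is a plan, and we fix a minimal one. We divide the cells into three classes and give each cell a sign.

The \emph{heavy} cells are the chosen ends of the pure necks, with the sign of the neck, and the cells of the spines of the mixed necks, with the sign $\eta$. By Lemma \ref{lem:spine}(2),
\begin{equation}\label{eq:heavy}
\text{no interval containing a heavy cell of sign $s$ is prescribed $-s$.}
\end{equation}
We check that no inner interval $I$ contains heavy cells $H,H'$ of opposite signs, where $H=H'$ is allowed. By \eqref{eq:heavy} applied to $H'$, it suffices to find an interval through $H'$ that is prescribed the sign of $H$. If $H$ is a chosen end, take $I$. If $H$ lies in a spine $\beta$, apply Lemma \ref{lem:spine}(1) to $I$ when $I\not\subseteq\beta$, and otherwise to the interval formed by $H'$ and its neighbour outside $\beta$.

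The \emph{medium} cells are the ends of the necks of type I, with the sign $\varepsilon$ of the neck. Let $A$ be such an end and let $B$ be the adjacent middle cell. The sign $\varepsilon$ is prescribed on $\fan{A\setminus B}$, and $-\varepsilon$ is prescribed on $\fan{A,B}$ by Lemma \ref{lem:spine}(1). So $A$ is not heavy, by \eqref{eq:heavy}. The cell $B$ is heavy, and it is an extreme cell of every inner interval containing $A$ and $B$. Now let $A,A'$ be medium cells of a common inner interval, possibly equal. The smallest interval containing them contains neither $B$ nor the corresponding cell $B'$. It is therefore prescribed the signs of both $A$ and $A'$, and these signs agree.

The remaining cells are \emph{light}. The \emph{row} of a cell is the maximal horizontal inner interval containing it. A light cell takes the sign of the medium cells in its row if there are any. Otherwise it takes the sign of the heavy cells in its row if there are any, and otherwise the sign $+$.

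Let $N>2|\MP|$. Choose a generic $\omega$ with these signs, where $|\omega|$ lies in $[N^2,2N^2]$, $[N,2N]$ and $[1,2]$ on the heavy, medium and light cells, respectively. Let $\sigma$ be the marking of $\omega$. An interval has the sign of its heavy cells if it has any, and failing that, the sign of its medium cells if it has any.

The marking $\sigma$ agrees with the plan. Indeed, an interval prescribed by a pure neck or by a neck of type II contains a heavy cell of the prescribed sign. An interval prescribed by a neck of type I contains a medium cell of that sign and, by \eqref{eq:heavy}, no heavy cell of the opposite sign. Hence $\sigma$ is admissible.

To check (H), let $(I,Q,J)$ be a hook with $\sigma(I)\ne\sigma(I\cup Q)$. By the choice of the light signs, $Q$ is neither light nor medium. So $Q$ is heavy, of sign $s$ say, while $I$ has sign $-s$ and contains no heavy cell. Therefore the row of $Q$ contains a medium cell $A$ of sign $-s$. By \eqref{eq:heavy}, the horizontal interval from $A$ to $Q$ is not in $\fan{A\setminus B}$. It thus contains $B$ as an extreme cell, that is, $B=Q$. Then $J\cup Q$ lies in the spine through $B$, whose cells are all heavy of sign $s$. So $\sigma(J)=\sigma(J\cup Q)$. Lemma \ref{lem:weights} and Proposition \ref{prop:criterion} conclude the proof.
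\end{proof}

We give two applications. The first shows that Theorem \ref{theo:onehole} is sharp. Let $\MP_1$ be the polyomino on the left of Figure \ref{fig:examples}. Its upper half consists of the cells $(0,2),(0,4),(-2,4),(-2,0)$ and the intervals
\begin{gather*}
I_1=[(0,0),(1,2)],\quad I_2=[(1,2),(2,5)],\quad I_3=[(-2,5),(1,6)],\\
I_4=[(-3,0),(-2,5)],\quad I_5=[(-2,-1),(0,0)].
\end{gather*}
Its lower half is the reflection in the line $y=-3/2$, with intervals $I_1',\dots,I_5'$. The halves are joined by the interval $[(1,-4),(2,1)]$.

\begin{figure}[H]
\begin{tikzpicture}[scale=0.36]
\def\half{\blk[gray!70]{0}{0}{1}{2}\blk[gray!70]{1}{2}{2}{5}
\blk[gray!70]{-2}{5}{1}{6}\blk[gray!70]{-3}{0}{-2}{5}\blk[gray!70]{-2}{-1}{0}{0}
\blk{0}{2}{1}{3}\blk{0}{4}{1}{5}\blk{-2}{4}{-1}{5}\blk{-2}{0}{-1}{1}}
\begin{scope}[yshift=1cm]
\half
\begin{scope}[yshift=-3cm,yscale=-1]\half\end{scope}
\blk{1}{-4}{2}{1}
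\end{scope}
\def\halfb{\blk{-3}{-1}{-2}{8}\blk{-5}{2}{1}{3}\blk{-3}{5}{2}{6}
\blk[gray!70]{0}{0}{1}{4}\blk[gray!70]{1}{4}{2}{7}\blk[gray!70]{-4}{7}{1}{8}
\blk[gray!70]{-5}{0}{-4}{7}\blk[gray!70]{-4}{-1}{0}{0}}
\begin{scope}[xshift=13cm]
\halfb
\begin{scope}[rotate around={180:(1,0)}]\halfb\end{scope}
\blk{1}{2}{5}{3}\blk{4}{1}{5}{2}
\end{scope}
\end{tikzpicture}
\caption{The polyominoes $\MP_1$ and $\MP_2$. The intervals $I_k,I_k'$ and $J_k,J_k'$ are in dark grey.}\label{fig:examples}
\end{figure}

\begin{corollary}\label{cor:twoholes}
The thin polyomino $\MP_1$ has two holes, and $I_{\MP_1}$ has no quadratic Gr\"obner basis with respect to any monomial order.
\end{corollary}

\begin{proof}
With $K=[(1,-3),(2,0)]$, the sequence
\[
I_1,I_2,I_3,I_4,I_5,I_1,K,I_1',I_2',I_3',I_4',I_5',I_1',K,I_1
\]
is an alternating walk. It is twisted, since $I_1$ occurs in positions $1$ and $6$.
\end{proof}

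The second application shows that a twisted walk is compatible with primality. Let $\MP_2$ be the polyomino on the right of Figure \ref{fig:examples}. One half of it is the union of
\begin{gather*}
J_1=[(0,0),(1,4)],\quad J_2=[(1,4),(2,7)],\quad J_3=[(-4,7),(1,8)],\\
J_4=[(-5,0),(-4,7)],\quad J_5=[(-4,-1),(0,0)]
\end{gather*}
and of the intervals $[(-3,-1),(-2,8)]$, $[(-5,2),(1,3)]$ and $[(-3,5),(2,6)]$. The other half is its image under the half-turn about the point $(1,0)$, with intervals $J_1',\dots,J_5'$. The halves are joined by the cells $(1,2),(2,2),(3,2),(4,2),(4,1)$.

In the proof below, Step 1 uses the method of \cite{MRR}, and Step 3 is modelled on the odd cycle obstruction to the normality of edge rings \cite{OH}.

\begin{theorem}\label{theo:prime}
The ideal $I_{\MP_2}$ is prime and has no quadratic Gr\"obner basis with respect to any monomial order. Moreover, $\KK[\MP_2]$ is Cohen--Macaulay and Koszul, but not normal.
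\end{theorem}

\begin{proof}
The walk $J_1,\dots,J_5,J_1,J_1',\dots,J_5',J_1',J_1$ is twisted, so there is no quadratic Gr\"obner basis.

Call a cell a \emph{junction} if it has both a horizontal and a vertical neighbour in $\MP_2$. No two junctions are neighbours, so $\MP_2$ has no skew tetromino. It has $11$ pinches, and their ends are not junctions. Each pinch joins two of the ten intervals $J_k,J_k'$. This defines a graph $G$, consisting of two $5$-cycles linked by the edge $J_1J_1'$.

\emph{Step 1: the split ring.} Replace the variable at the centre of each pinch by two variables $e_i$ and $f_i$, one for each end. Let $\widetilde R$ be the quotient of the resulting polynomial ring by the resulting minors, and let $\widetilde\Lambda$ be the lattice spanned by the cells. Then
\[
\KK[\MP_2]=\widetilde R/(e_1-f_1,\dots,e_{11}-f_{11}).
\]
The proofs of Lemma \ref{lem:weights} and Proposition \ref{prop:criterion} apply to $\widetilde R$. No bow-tie now gives a condition, because its two minors have no common variable.

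Assign arbitrary signs to the cells. Choose a weight with these signs that is generic on the non-junctions and sufficiently small on the junctions. In a hook $(I,Q,J)$, the cell $Q$ is a junction and $I$ contains a non-junction, so (H) holds. Hence the minors are a Gr\"obner basis for the corresponding order.

Given a vertex $v$, give the sign $-$ to the cells lying to its lower left or upper right, and $+$ to the others. Then no variable at $v$ divides an initial term of a minor, so each such variable is a nonzerodivisor on $\widetilde R$. The ideal of $\widetilde R$ is therefore the lattice ideal of $\widetilde\Lambda$ \cite[Lemma 12.2]{St}, which is prime since $\widetilde\Lambda$ is saturated. Having a squarefree quadratic initial ideal, $\widetilde R$ is Koszul and normal \cite[Proposition 13.15]{St}, and hence Cohen--Macaulay \cite{Ho}.

Let $F$ be a nonempty set of pinches, viewed as edges of $G$. For each vertex of $G$ incident with $F$, choose one variable of a pinch of $F$ that belongs to that interval. If $F$ contains the $5$-cycle through $J_1$, choose instead both diagonal corners of $J_1$, and do the same for $J_1'$. The number of chosen variables is $|F|$ plus the number of components of the graph formed by $F$, so it is at least $|F|+1$. Giving a suitable constant sign to the cells of each $J_k$ and $J_k'$, we obtain a Gr\"obner basis whose initial terms avoid all the chosen variables. Therefore
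\begin{equation}\label{eq:height}
\height(e_i,f_i\mid i\in F)\ge|F|+1\quad\text{in }\widetilde R.
\end{equation}

\emph{Step 2: primality.} Let $\mathfrak p\subset\widetilde R$ be a minimal prime of $(e_1-f_1,\dots,e_{11}-f_{11})$, so that $\height\mathfrak p\le11$. Suppose that $\mathfrak p$ contains a variable. The variables in $\mathfrak p$ generate a nonzero prime ideal $\mathfrak q$ of the toric ring $\widetilde R$. Let $F=\{i: e_i,f_i\in\mathfrak p\}$. By \eqref{eq:height}, $\height\mathfrak q\ge|F|+1$, and this also holds if $F=\emptyset$.

Inverting the remaining variables in $\widetilde R/\mathfrak q$ gives a Laurent polynomial ring. The exponents of the eleven quotients $e_i/f_i$ are linearly independent modulo $\widetilde\Lambda$, because $\Lambda$ and $\widetilde\Lambda$ both have rank $|\MP_2|$. So the binomials $e_i-f_i$ with $i\notin F$ generate an ideal of height $11-|F|$ in this ring. Hence $\height\mathfrak p\ge12$, a contradiction.

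Thus no minimal prime contains a variable. Inverting all variables in $\KK[\MP_2]$ gives the group algebra of $\ZZ^{V(\MP_2)}/\Lambda$, which is a domain of dimension $\dim\widetilde R-11$. So the $e_i-f_i$ form a regular sequence in $\widetilde R$. It follows that $\KK[\MP_2]$ is Cohen--Macaulay, and it is Koszul by \cite{BF}. It has no embedded primes, so the variables are nonzerodivisors and it embeds in that domain.

\emph{Step 3: non-normality.} Let $\Gamma$ and $\Gamma'$ be the boundaries of the rectangles $[(-4,0),(1,7)]$ and $[(1,-7),(6,0)]$. They meet only at $u=(1,0)$. Define $\nu\colon V(\MP_2)\to\ZZ$ as the sum of their indicator functions, so that $\nu(u)=2$. Define $\mu\colon V(\MP_2)\to\ZZ/2\ZZ$ as the indicator function of $\Gamma\setminus\{u\}$. Apart from the two cells with corner $u$, each cell of $\MP_2$ meets $\Gamma\cup\Gamma'$ in one edge or not at all. Checking those two cells directly, we see that $\nu$ and $\mu$ are gradings of $\KK[\MP_2]$. Note that $\nu\ge0$ and that $\nu(v)=0$ implies $\mu(v)=0$.

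Let $L$ be the group of Laurent monomials in the variables with $\nu=0$. Put $p=(1,4)$ and $p'=(1,-4)$. The minors of $J_2,\dots,J_5$ show that $x_p/x_{(0,0)}\in L$. The minor of $J_1$ is $x_{(0,0)}x_p-x_{(0,4)}x_u$, so $x_p^2/x_u\in L$. By symmetry $x_{p'}^2/x_u\in L$. Hence $(x_p/x_{p'})^2=m/m'$ for monomials $m,m'$ in the variables with $\nu=0$.

The element $z=m'x_p/x_{p'}$ satisfies $z^2=mm'$, so it is integral over $\KK[\MP_2]$. If it were in $\KK[\MP_2]$, it would be a monomial with $\nu(z)=0$, and so $\mu(z)=0$. But $\mu(z)=\mu(p)-\mu(p')=1$. Hence $\KK[\MP_2]$ is not normal.
\end{proof}

By \cite[Proposition 13.15]{St}, it follows that no initial ideal of $I_{\MP_2}$ is squarefree.

\begin{thebibliography}{99}

\bibitem{APT} B. Aspvall, M. F. Plass, R. E. Tarjan, \emph{A linear-time algorithm for testing the truth of certain quantified Boolean formulas}, Inform. Process. Lett. 8 (1979), 121--123.

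\bibitem{BF} J. Backelin, R. Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.

\bibitem{CNU} C. Cisto, F. Navarra, R. Utano, \emph{On Gr\"obner bases and Cohen--Macaulay property of closed path polyominoes}, arXiv:2205.08251.

\bibitem{HQS} J. Herzog, A. A. Qureshi, A. Shikama, \emph{Gr\"obner bases of balanced polyominoes}, Math. Nachr. 288 (2015), 775--783.

\bibitem{HQ} T. Hibi, A. A. Qureshi, \emph{Nonsimple polyominoes and prime ideals}, Illinois J. Math. 59 (2015), 391--398.

\bibitem{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972), 318--337.

\bibitem{KKV} M. Koley, N. Kotal, D. Veer, \emph{Polyominoes and Knutson ideals}, arXiv:2411.16364.

\bibitem{MRR} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of polyomino ideals by quadratic Gr\"obner basis}, arXiv:2005.08758.

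\bibitem{NQ} F. Navarra, A. A. Qureshi, \emph{Recent advances in the theory of polyomino ideals}, arXiv:2511.22778.

\bibitem{OH} H. Ohsugi, T. Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra 207 (1998), 409--426.

\bibitem{Qu} A. A. Qureshi, \emph{Ideals generated by 2-minors, collections of cells and stack polyominoes}, J. Algebra 357 (2012), 279--303.

\bibitem{QSS} A. A. Qureshi, T. Shibuta, A. Shikama, \emph{Simple polyominoes are prime}, J. Commut. Algebra 9 (2017), 413--422.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{WG} H. Wang, J. Guo, \emph{A class of polyocollection ideals with quadratic Gr\"obner bases}, arXiv:2607.22108.

\end{thebibliography}

\end{document}
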